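# Expandability and definability for compositional truth theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łełyk and Wcisło proved that every model of PA expandable to PT⁻+INT is expandable to UTB. We prove that PT⁻+INT defines, without parameters, a full classical truth predicate satisfying CT⁻+INT. We also prove in ZFC that the model-theoretic strengths of UTB, CT⁻ and CT⁻+INT are strictly increasing, over every completion of PA. The separations follow from a general theorem: for finite extensions of CT⁻, model-theoretic reducibility coincides with definability with parameters. Finally, the nonstandard models expandable to PT⁻ with internal induction for total formulae are exactly the recursively saturated ones.

## 1. Introduction

For a theory U extending PA, let Exp(U) be the class of nonstandard models of PA, of any cardinality, that have an expansion to a model of U. Let RS be the class of recursively saturated models of PA. The truth theories used in the proofs are defined in Section 2.

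### Previous results

The best previous results known to me are the following.

* Exp(CT⁻) ⊆ RS (Lachlan [11]). Building on Smith [18], Łełyk and Wcisło [13] improved this to Exp(CT⁻) ⊆ Exp(UTB). Kossak and Wcisło [10] gave a simpler proof.
* Exp(UTB) ⊊ RS, by the rather classless models of Kaufmann [6] and Shelah [17]. Moreover RS ⊊ Exp(TB), and not every nonstandard model lies in Exp(TB); see [13].
* RS ⊆ Exp(PT⁻+INT_tot) (Cieśliński, Łełyk and Wcisło [3]).
* In *Models of positive truth* [14], Łełyk and Wcisło proved that Exp(PT⁻+INT) ⊆ Exp(UTB) and that the members of Exp(PT⁻+INT_tot) are short recursively saturated. They also showed that the Weak Kleene theory WPT⁻+INT, like PT⁻, can be realized on every model of PA.

The introduction of [14] leaves open whether any of the four inclusions

$$\mathrm{Exp(UTB)}\supseteq \mathrm{Exp(CT^-)}\supseteq \mathrm{Exp(CT^-{+}INT)},$$
$$\mathrm{Exp(UTB)}\supseteq \mathrm{Exp(PT^-{+}INT)}\supseteq \mathrm{Exp(CT^-{+}INT)}$$

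is strict, and how CT⁻ compares with PT⁻+INT. Section 2 of [14] leaves Exp(PT⁻+INT_tot) undetermined. We answer all these questions.

### New results

**Theorem A.** There is a formula T′(x) of the language of PT⁻, without parameters, such that PT⁻+INT proves every axiom of CT⁻+INT with T′ in place of T.

Since CT⁻+INT extends PT⁻+INT, each of these theories is relatively truth definable in the other, in Fujimoto's sense.

Let M ⊨ PA be nonstandard, with standard system SSy(M). Call X ⊆ M **locally coded** if

$$\{n\in\omega:(b)_n\in X\}\in \mathrm{SSy}(M)\quad\text{for every } b\in M .$$

In the next two theorems, U is any consistent theory extending PA in a recursive (for example, finite) language. The theory need not be recursive, and no induction is assumed for the extra symbols.

**Theorem B.** U has a recursively saturated model of cardinality ℵ₁ in which every locally coded set is definable with parameters.

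**Theorem C.** Let θ(T) be a sentence in the language of arithmetic with a new predicate T, such that PA+θ ⊢ CT⁻. The following are equivalent.

1. The arithmetical reduct of every model of U expands to a model of θ.
2. This holds for every model of U of cardinality ℵ₁.
3. There is a formula δ(x,z) of the language of U such that U ⊢ ∃z θ(δ(·,z)).

**Theorem D.** Every completion of PA has a model of cardinality ℵ₁ in Exp(UTB) ∖ Exp(CT⁻), and one in Exp(CT⁻) ∖ Exp(PT⁻+INT).

**Theorem E.** Exp(PT⁻+INT_tot) = RS.

All proofs are in ZFC. With the earlier results, the diagram of [14] becomes a chain in which every relation is determined:

$$
\begin{aligned}
\mathrm{Exp(PT^-)}=\mathrm{Exp(WPT^-{+}INT)}&\supsetneq \mathrm{Exp(TB)}\supsetneq \mathrm{RS}=\mathrm{Exp(PT^-{+}INT_{tot})}\\
&\supsetneq\mathrm{Exp(UTB)}\supsetneq\mathrm{Exp(CT^-)}\\
&\supsetneq\mathrm{Exp(PT^-{+}INT)}=\mathrm{Exp(CT^-{+}INT)} .
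\end{aligned}
$$

The cardinality in Theorem D is the least possible. Indeed, CT⁻+INT is conservative over PA [9, 12], so every countable recursively saturated model expands to it by resplendence.

The closest predecessors of Theorem C that I know are due to Kossak [8] and to Łełyk and Wcisło [15]. They show that theories imposing recursive saturation define partial truth predicates in their models. The proof of Theorem B follows the plan of Kaufmann and Shelah: a construction under ◇, followed by an absoluteness argument. Its new ingredient is Lemma 5.1.

## 2. Preliminaries

Let L = {0,S,+,×}. Coded formulae are built from equations using ¬, ∨ and ∃. We abbreviate ¬(¬φ∨¬ψ) by φ∧ψ, and ¬∃w¬φ by ∀wφ. The value of a closed term s is s°. For a coded formula φ, the expression φ(m) denotes the result of substituting the numeral of m. The *depth* of a formula counts nested connectives and quantifiers only. Thus equations have depth 0, and substitution preserves depth.

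We use the usual codings x∈e of finite sets and (b)ᵢ of sequences. A subset of M is *M-finite* if it is R_e = {x : M ⊨ x∈e} for some e. Thus SSy(M) = {R_e∩ω : e∈M}. For nonstandard M, this family is closed under Turing reducibility.

All the following theories contain PA, with induction for L-formulae. In the compositional theories we require that T hold only of sentences. This does not affect expandability or definability, since T can be intersected with the set of sentences.

**PT⁻** has the universal closures of the following axioms:

* T(s=t) ↔ s°=t°, and T(¬s=t) ↔ s°≠t°;
* T(¬¬φ) ↔ Tφ;
* T(φ∨ψ) ↔ Tφ∨Tψ, and T¬(φ∨ψ) ↔ T¬φ∧T¬ψ;
* T(∃wφ) ↔ ∃m Tφ(m), and T(¬∃wφ) ↔ ∀m T¬φ(m);
* *regularity*: s°=t° → (Tφ[s/w] ↔ Tφ[t/w]).

**CT⁻** is PT⁻ with T¬φ ↔ ¬Tφ. Equivalently, it consists of Tarski's clauses and regularity.

**INT** says that for every coded formula φ with at most one free variable,

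$$T\varphi(0)\wedge\forall m\,\bigl(T\varphi(m)\to T\varphi(m+1)\bigr)\to\forall m\,T\varphi(m).$$

**INT_tot** asserts this only for *total* φ, meaning those with ∀m (Tφ(m) ∨ T¬φ(m)).

**UTB** has full induction in L∪{T} and the axioms $\forall \bar t\,(T\varphi(\bar t)\leftrightarrow\varphi(\bar t^{\circ}))$ for standard L-formulae φ. **TB** is defined in the same way, using only sentences φ.

In a model (M,T) of PT⁻, the predicate T commutes with ∧, ∨, ∃ and ∀. External induction also gives $T\varphi(\bar m)\Leftrightarrow M\models\varphi(\bar m)$ for every standard φ.

### Definition by cases

We use a form of the disjunctions with stopping conditions, which go back to Lachlan and Smith; see [10]. Given coded sequences of formulae (αᵢ) and (βᵢ), indexed by i≤c, define inside M

$$\chi_{c+1}=(\neg\, 0=0),\qquad \chi_i=(\alpha_i\wedge\beta_i)\vee(\neg\alpha_i\wedge\chi_{i+1}),\qquad \mathrm{Case}(\alpha_i,\beta_i)_{i\le c}=\chi_0 .$$

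This construction commutes with substitution of numerals.

**Lemma 2.1.** Let (M,T) ⊨ PT⁻, let all αᵢ and βᵢ be sentences, and let n≤c be standard. Suppose that αₙ∈T and ¬αₙ∉T, while αᵢ∉T and ¬αᵢ∈T for all i<n. Then Tχ₀ ⇔ Tβₙ and T¬χ₀ ⇔ T¬βₙ.

*Proof.* The axioms give

$$T\chi_i\iff(T\alpha_i\wedge T\beta_i)\vee(T\neg\alpha_i\wedge T\chi_{i+1}),$$
$$T\neg\chi_i\iff(T\neg\alpha_i\vee T\neg\beta_i)\wedge(T\alpha_i\vee T\neg\chi_{i+1}).$$

For i<n the right sides reduce to Tχᵢ₊₁ and T¬χᵢ₊₁. For i=n they reduce to Tβₙ and T¬βₙ. ∎

If A is a coded formula with at most one free variable, write $A^T=\{m:A(m)\in T\}$.

The next lemma is a special case of a result of Smith [18]. We include a proof, following the presentation of Lachlan's argument in [10].

**Lemma 2.2.** If (M,T) ⊨ CT⁻ and M is nonstandard, then T is locally coded.

*Proof.* Fix b∈M and a nonstandard c. For i≤c, let φᵢ be (b)ᵢ if this is a sentence, and ¬0=0 otherwise. Suppose that Z = {n∈ω : φₙ∈T} is not in SSy(M). Define inside M

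$$\beta_i(x)=\bigwedge_{j\le i}(j\in x\leftrightarrow\varphi_j),\qquad \alpha_i[\gamma]=\neg\exists x\,\gamma\ \vee\ \exists x(\gamma\wedge\neg\beta_i),$$
$$\gamma_0=(x=x),\qquad\gamma_{a+1}=\mathrm{Case}(\alpha_i[\gamma_a],\beta_i)_{i\le c}.$$

The sets $\beta_n^T$, for n∈ω, are nonempty and decreasing, and their intersection is empty. So for each a∈M there is a least r(a)∈ω such that $\gamma_a^T$ is empty or is not contained in $\beta_{r(a)}^T$.

Lemma 2.1 gives $\gamma_{a+1}^T=\beta_{r(a)}^T$, and hence r(a+1)>r(a). Then r(c)>r(c−1)>r(c−2)>⋯ is an infinite descending sequence in ω, a contradiction. ∎

## 3. Proof of Theorem E

The inclusion RS ⊆ Exp(PT⁻+INT_tot) is [3, Theorem 3.3].

Conversely, let (M,T) ⊨ PT⁻+INT_tot with M nonstandard. Suppose that M omits a finitely satisfiable recursive type {φₙ(x,a) : n∈ω}. By overspill, its enumeration extends to a coded sequence of formulae φᵢ(x,a), i≤c, where c is nonstandard and only x is free.

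For m∈M, let r(m) be the least n∈ω such that M ⊨ ¬φₙ(m,a). By finite satisfiability, the range of r is unbounded in ω. Put

$$\psi(y)=\exists x\ \mathrm{Case}\bigl(\neg\varphi_i(x,a),\ y\le i\bigr)_{i\le c}.$$

By Lemma 2.1, for every k∈M,

$$T\psi(k)\iff\exists m\ (k\le r(m)),\qquad T\neg\psi(k)\iff\forall m\ (k>r(m)).$$

Thus ψ is total and $\psi^T=\omega$. This contradicts INT_tot. ∎

## 4. Proof of Theorem A

Fix (M,T) ⊨ PT⁻+INT. We first define a classical truth predicate for the sentences whose depth lies in a certain initial segment I. We then define a map sending every formula to one of depth in I. The map will commute exactly with connectives, quantifiers and substitution.

### 4.1. Positive sets

Fix a variable v. A *predicate* is an M-coded formula with at most v free. Put

$$\mathcal P=\{A^T: A\text{ is a predicate}\},\qquad \mathcal D=\{Y\in\mathcal P: M\setminus Y\in\mathcal P\}.$$

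A standard formula with additional unary relation symbols P₁,…,P_k is *positive* if it is built from L-formulae and atoms Pⱼ(t) using ∧, ∨, ∃ and ∀.

**Lemma 4.1.**

(a) For each positive η(x,y,P₁,…,P_k) there is a primitive recursive operation F such that, for all a∈M and all predicates A₁,…,A_k, the formula F(a,A₁,…,A_k) is a predicate and

$$F(a,A_1,\dots,A_k)^T=\{m: M\models\eta(m,a,A_1^T,\dots,A_k^T)\}.$$

(b) Every bounded member of 𝒫 is M-finite.

(c) If Y₁,…,Y_k∈𝒟, then every subset of M definable with parameters in (M,Y₁,…,Y_k) belongs to 𝒟. This structure satisfies full induction.

*Proof.* (a) We may assume that v does not occur in η, that negations apply only to equations, and that the Pⱼ apply only to variables. Replace each Pⱼ(u) by ∃v(v=u ∧ Aⱼ), and substitute the numeral of a for the free occurrences of y. Call the result η′, and let F return ∃x(x=v ∧ η′).

Substitution for a variable other than v leaves Aⱼ unchanged. Also, T(∃v(v=m ∧ Aⱼ)) holds iff $m\in A_j^T$. The claim follows by external induction on η, since T is correct on literals and commutes with ∧, ∨, ∃ and ∀.

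(b) Let Y∈𝒫 with Y ⊆ [0,a). By (a), the set

$$K=\{k:\text{some }M\text{-finite set of size }k\text{ is contained in }Y\}$$

belongs to 𝒫. It contains 0 but not a+1. By INT there is k∈K with k+1∉K. A witness for k must equal Y, since otherwise we could add one element to it.

(c) Put the defining formula and its negation in negation normal form. Both are positive in the sets Yⱼ and M∖Yⱼ, so (a) applies. Induction then follows from INT. ∎

### 4.2. Truth for depths in an initial segment

A *signed sentence* is a pair ⟨e,σ⟩, where e∈{0,1} and σ is a sentence of M. For Y ⊆ M, define the set ΓY of signed sentences as follows:

* ⟨1,s=t⟩∈ΓY iff s°=t°, and ⟨0,s=t⟩∈ΓY iff s°≠t°;
* ⟨e,¬σ⟩∈ΓY iff ⟨1−e,σ⟩∈Y;
* ⟨1,σ∨τ⟩∈ΓY iff ⟨1,σ⟩∈Y or ⟨1,τ⟩∈Y;
* ⟨0,σ∨τ⟩∈ΓY iff ⟨0,σ⟩∈Y and ⟨0,τ⟩∈Y;
* ⟨1,∃wφ⟩∈ΓY iff ⟨1,φ(m)⟩∈Y for some m;
* ⟨0,∃wφ⟩∈ΓY iff ⟨0,φ(m)⟩∈Y for all m.

This definition is positive in Y, so 𝒫 is closed under Γ.

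Let Y↾k be the set of signed sentences in Y of depth less than k. Then (ΓY)↾(k+1) depends only on Y↾k.

Call Y **k-classical** if, for each sentence σ of depth less than k, exactly one of ⟨0,σ⟩ and ⟨1,σ⟩ lies in Y. Call Y **k-correct** if it is k-classical and Y↾k = (ΓY)↾k. Every set is 0-correct, and a k-correct set is j-correct for all j≤k.

The construction depends on both directions of the following lemma.

**Lemma 4.2.** Y is k-correct if and only if ΓY is (k+1)-correct.

*Proof.* Suppose Y is k-correct. Inspection of the clauses shows that ΓY is (k+1)-classical. From Y↾k = (ΓY)↾k we get (ΓY)↾(k+1) = (ΓΓY)↾(k+1).

Conversely, suppose ΓY is (k+1)-correct. For σ of depth less than k,

$$\langle e,\sigma\rangle\in Y\iff\langle1-e,\neg\sigma\rangle\in\Gamma Y\iff\langle1-e,\neg\sigma\rangle\in\Gamma\Gamma Y\iff\langle e,\sigma\rangle\in\Gamma Y.$$

Hence Y↾k = (ΓY)↾k. Since ΓY is k-classical, so is Y. ∎

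Define

$$I=\{k:\text{some }Y\in\mathcal P\text{ is }k\text{-correct}\},$$
$$S=\{\sigma:\langle1,\sigma\rangle\in Y{\upharpoonright}k\text{ for some }k\text{ and some }k\text{-correct }Y\in\mathcal P\}.$$

The set I contains 0 and is closed downwards. By Lemma 4.2 it is closed under successor.

**Lemma 4.3.** S satisfies Tarski's clauses, regularity and internal induction for all formulae whose depth is in I.

*Proof.* If Y∈𝒫 is k-classical, then Y↾k∈𝒟. Indeed, x∉Y↾k iff either x is not a signed sentence of depth less than k, or the oppositely signed sentence is in Y. This condition is positive in Y.

Suppose Y,Y′∈𝒫 are both k-correct. For j<k, the equality Y↾j = Y′↾j implies Y↾(j+1) = Y′↾(j+1). By Lemma 4.1(c) we may use induction in (M, Y↾k, Y′↾k), so Y↾k = Y′↾k.

Consequently, if Y∈𝒫 is k-correct and σ has depth less than k, then

$$\sigma\in S\iff\langle1,\sigma\rangle\in Y\iff\langle0,\sigma\rangle\notin Y.$$

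So for k∈I, the restriction S_k of S to depths less than k belongs to 𝒟 and satisfies Tarski's clauses at those depths.

The structure (M,S_k) satisfies full induction. This gives internal induction at those depths. It also gives regularity, by induction on the depth of the formula. Since I is closed under successor, every depth in I is covered. ∎

### 4.3. Coherent truncations

We use M-finite binary strings. The empty string is ε, the length of p is |p|, and ip is the string p preceded by the bit i. For a set t of strings, put tᵢ = {p : ip∈t}.

By recursion inside M on the maximal length of a string, we assign a predicate A_t to each M-finite set t of strings. Let A_∅ be ¬0=0. For t≠∅, obtain A_t from $A_{t_0}$ and $A_{t_1}$ by the operation which Lemma 4.1(a) supplies for the positive formula

$$\eta(x,P_0,P_1):\quad \exists p\,\exists u\bigvee_{i<2}\Bigl(x=\langle ip,u\rangle\ \wedge\ u\in\Gamma\{y:P_i(\langle p,y\rangle)\}\Bigr).$$

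This recursion is purely syntactic and does not mention T.

Put $Y_{t,p}=\{u:\langle p,u\rangle\in A_t^T\}$. Then $Y_{t,p}\in\mathcal P$, and for t≠∅,

$$Y_{t,ip}=\Gamma\,Y_{t_i,p}.\tag{1}$$

Define

$$C(t)=\{p\in t: Y_{t,p}\text{ is }|p|\text{-correct}\}.$$

**Lemma 4.4.** For every M-finite set t of strings:

(a) if ε∈t, then ε∈C(t);

(b) C(t)ᵢ = C(tᵢ) for i<2;

(c) |p|∈I for all p∈C(t);

(d) C(t) is M-finite.

*Proof.* Parts (a) and (c) follow from the definitions. Part (b) is trivial for t=∅, and otherwise follows from (1) and Lemma 4.2.

For (d) we use, as in [14], that totality and inconsistency are both positive conditions. Let B₁ consist of those p∈t for which every sentence of depth less than |p| occurs in $Y_{t,p}$ with at least one sign. Let B₂ consist of those p∈t for which some such sentence occurs with both signs.

Both sets are bounded and are positively defined from $A_t^T$. By Lemma 4.1(a,b) they are M-finite. Hence so is

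$$B=B_1\setminus B_2=\{p\in t: Y_{t,p}\text{ is }|p|\text{-classical}\}.$$

Now consider

$$W=\{\langle p,u\rangle: p\in B,\ u\in Y_{t,p}{\upharpoonright}|p|\}.$$

Using a code for B as a parameter, we see that W∈𝒫. For p∈B and a sentence σ of depth less than |p|, we have ⟨p,⟨e,σ⟩⟩∉W iff ⟨p,⟨1−e,σ⟩⟩∈W. So the complement of W is also in 𝒫, and W∈𝒟.

Whether a set Y is k-correct is an arithmetical property of k and Y↾k. Therefore C(t) is definable with parameters in (M,W). By Lemma 4.1(c,b), it is M-finite. ∎

Let sh(φ) be the set of positions in the syntactic tree of φ. Precisely, ε∈sh(φ) always, and:

* if φ is an equation, sh(φ) = {ε};
* if φ is ¬ψ or ∃wψ, then sh(φ)₀ = sh(ψ) and sh(φ)₁ = ∅;
* if φ is ψ₀∨ψ₁, then sh(φ)ᵢ = sh(ψᵢ).

Substitution of terms does not change sh(φ).

For an M-finite set C of strings, define the truncation $\varphi^C$ by recursion inside M. If ε∉C, let $\varphi^C$ be 0=0. If ε∈C, put

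$$(s=t)^C=(s=t),\qquad(\neg\psi)^C=\neg\psi^{C_0},$$
$$(\exists w\psi)^C=\exists w\,\psi^{C_0},\qquad(\psi_0\vee\psi_1)^C=\psi_0^{C_0}\vee\psi_1^{C_1}.$$

Induction in PA shows that truncation introduces no free variables and commutes with substitution of closed terms. It also shows that $\varphi^C$ has depth at most k+1 if all strings in C have length at most k.

By Lemma 4.4(d) we may define

$$\varphi^*=\varphi^{\,C(\mathrm{sh}(\varphi))}.$$

The set C(sh(φ)) is nonempty and M-finite, so it has a longest string. By Lemma 4.4(c), the depth of $\varphi^*$ is therefore in I. By Lemma 4.4(a,b),

$$(s=t)^*=(s=t),\quad(\neg\varphi)^*=\neg\varphi^*,\quad(\varphi\vee\psi)^*=\varphi^*\vee\psi^*,\quad(\exists w\varphi)^*=\exists w\,\varphi^*.\tag{2}$$

Since sh is invariant under substitution, for every closed term s we also have

$$(\varphi[s/w])^*=\varphi^*[s/w].\tag{3}$$

Let T′ be the set of sentences σ with $\sigma^*\in S$. By (2), (3) and Lemma 4.3, T′ satisfies Tarski's clauses and regularity for all formulae. It also satisfies INT, because

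$$\{m:\varphi(m)\in T'\}=\{m:\varphi^*(m)\in S\}.$$

Quantification over 𝒫 is first-order quantification over codes of predicates. So S, the map sending t to the code of C(t), and T′ are defined in (M,T) by parameter-free formulae that do not depend on the model. The completeness theorem now gives Theorem A. ∎

## 5. Proof of Theorem B

In this section, definability and recursive saturation refer to the full language of U. Definitions may use parameters.

### 5.1. The extension lemma

**Lemma 5.1.** Let M ⊨ U be countable and recursively saturated. Let X ⊆ M be undefinable, and let 𝒵 be a countable family of subsets of ω disjoint from SSy(M). Then there are a countable recursively saturated N ≻ M and b∈N such that:

1. {(b)ₙ : n∈ω} = M;
2. 𝒵 ∩ SSy(N) = ∅;
3. {n∈ω : (b)ₙ∈X} ∉ SSy(N).

*Proof.* We build a complete Henkin type over M in variables z₀,z₁,…, with z₀ naming b. For a sequence s of elements of M of standard finite length, let [s] be the formula $\bigwedge_{n<|s|}(z_0)_n=s_n$.

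An *effective set* is a recursively enumerable set of formulae in a fixed finite list of variables, in which some of the variables have been replaced by parameters from M. There are only countably many effective sets.

A *condition* is a pair (s,π), where $s\in M^{<\omega}$ and π is an effective set with free variables among the zⱼ, such that

> for every $t\in M^{<\omega}$ extending s, the set π∪{[t]} is finitely satisfiable in M.

The pair (∅,∅) is a condition. A condition (t,π′) *extends* (s,π) if t⊇s and π′⊇π.

We use two observations about a condition (s,π).

**(i)** If t⊇s, then (t,π) is a condition. This is immediate.

**(ii)** If (s,π∪{ψ}) is not a condition, then (t,π∪{¬ψ}) is a condition for some t⊇s. To see this, choose t such that π∪{ψ,[t]} is not finitely satisfiable. A finite part of π together with [t] then implies ¬ψ in M. Now apply (i).

Identify sets with their characteristic functions. For a given j, write $\epsilon^1_n$ for the formula n∈zⱼ and $\epsilon^0_n$ for its negation. Consider the following countably many requirements on (s,π).

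* **R1**, for each formula ψ over M in the variables zⱼ: either ψ∈π or ¬ψ∈π.
* **R2**, for each u∈M: u occurs in s.
* **R3**, for each effective set $q(x,\bar z)$: either $q(z_j,\bar z)\subseteq\pi$ for some j, or ¬∃xψ∈π for some finite conjunction ψ from q.
* **R4**, for each j: $\epsilon_n^{1-X(s_n)}\in\pi$ for some n<|s|.
* **R5**, for each j and each Z∈𝒵: $\epsilon_n^{1-Z(n)}\in\pi$ for some n∈ω.

We show that every condition (s,π) has an extension meeting any given requirement. For R1 use (ii), and for R2 use (i).

*Requirement R3.* Choose j>0 such that zⱼ is not free in π or q. If $(s,\pi\cup q(z_j,\bar z))$ is a condition, we are done. Otherwise there are t⊇s and a finite conjunction ψ from q such that $\pi\cup\{[t],\psi(z_j,\bar z)\}$ is not finitely satisfiable. Since zⱼ is fresh, a finite part of π together with [t] implies ¬∃xψ. Thus (t,π∪{¬∃xψ}) is a condition.

*Requirement R4.* Suppose no extension of (s,π) meets it. Put n=|s|, and for i<2 let

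$$D_i=\{u\in M:(s^\frown u,\ \pi\cup\{\epsilon^i_n\})\text{ is a condition}\}.$$

Our assumption gives $u\notin D_{1-X(u)}$ for every u. It also gives $u\in D_{X(u)}$, since otherwise (i) and (ii) would produce an extension meeting R4. Hence D₁ = X and D₀ = M∖X.

Let π_k be the conjunction of the formulae enumerated into π in the first k steps. Let $\bar z$ list z₀, zⱼ and the free variables of π. Put

$$\lambda^i_k(u):\quad\forall w_1\dots\forall w_k\ \exists\bar z\ \bigl(\pi_k\wedge\epsilon_n^i\wedge[s^\frown(u,w_1,\dots,w_k)]\bigr).$$

Then $\lambda^i_{k+1}$ implies $\lambda^i_k$, and u∈Dᵢ iff $M\models\lambda^i_k(u)$ for all k∈ω. These formulae are recursively listed and involve only finitely many parameters.

Since D₀∩D₁ = ∅, recursive saturation gives a k such that $\lambda^0_k(M)\cap\lambda^1_k(M)=\varnothing$. Therefore

$$X=D_1\subseteq\lambda^1_k(M)\subseteq M\setminus\lambda^0_k(M)\subseteq M\setminus D_0=X.$$

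So X is definable, a contradiction.

*Requirement R5.* Suppose no extension of (s,π) meets it. As above, for all n∈ω and i<2,

$$Z(n)=i\iff(s,\pi\cup\{\epsilon^i_n\})\text{ is a condition}.$$

The right side holds iff, for every k∈ω,

$$M\models\forall w_1\dots\forall w_k\ \exists\bar z\ \bigl(\pi_k\wedge\epsilon_n^i\wedge[s^\frown(w_1,\dots,w_k)]\bigr).$$

Let $\bar m$ list the parameters in s and π. It follows that both Z and its complement are co-r.e. in $\mathrm{tp}(\bar m)$. Hence Z is recursive in $\mathrm{tp}(\bar m)$.

The model M realizes the recursive type $\{\ulcorner\varphi\urcorner\in x\leftrightarrow\varphi(\bar m):\varphi\text{ a formula}\}$, so $\mathrm{tp}(\bar m)\in\mathrm{SSy}(M)$. Therefore Z∈SSy(M), a contradiction.

Now choose a sequence of successively extending conditions meeting all the requirements. Let Σ be the union of the sets π∪{[s]} along this sequence. Then Σ is finitely satisfiable in M. It is complete by R1 and has witnesses by R3.

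Its Henkin model N is a countable elementary extension of M in which every element is named by some zⱼ. By R3, N is recursively saturated. Let b be the element named by z₀. Conclusions 1, 2 and 3 follow from R2, R5 and R4 respectively. ∎

### 5.2. The construction under ◇

Call a model N *covering* if every countable subset of N is contained in {(b)ₙ : n∈ω} for some b∈N.

**Lemma 5.2.** Assume ◇. Then U has a recursively saturated covering model with universe ω₁ in which every locally coded set is definable.

*Proof.* Let $(G_\alpha)_{\alpha<\omega_1}$ be a ◇-sequence. We build a continuous elementary chain of countable recursively saturated models $M_\alpha\models U$, where $M_\alpha$ has universe ω·(1+α). We also choose sets $Z_\alpha\subseteq\omega$ such that $Z_\beta\notin\mathrm{SSy}(M_\alpha)$ whenever β<α. Unions at limit stages preserve these properties.

Given $M_\alpha$, let $X_\alpha=G_\alpha$ if this is an undefinable subset of $M_\alpha$. Otherwise let $X_\alpha$ be any undefinable subset. Apply Lemma 5.1 to $X_\alpha$ and $\{Z_\beta:\beta<\alpha\}$, obtaining $M_{\alpha+1}$ and $b_\alpha$. Put

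$$Z_\alpha=\{n\in\omega:(b_\alpha)_n\in X_\alpha\}.$$

A coded ω-sequence is bounded, so $M_\alpha$ is bounded in $M_{\alpha+1}$. There are thus infinitely many new elements, and we can arrange the required universe.

The union N of the chain is recursively saturated and covering, and no $Z_\alpha$ lies in SSy(N).

Let X ⊆ N be undefinable. For club many α, the model $M_\alpha$ has universe α and $(M_\alpha,X\cap\alpha)\prec(N,X)$. For such α, the set X∩α is undefinable in $M_\alpha$. By ◇, one such α satisfies $G_\alpha=X\cap\alpha$. Then

$$\{n\in\omega:(b_\alpha)_n\in X\}=Z_\alpha\notin\mathrm{SSy}(N).$$

So X is not locally coded. ∎

### 5.3. Eliminating ◇

We use Shelah's absoluteness method [17]. The treatment of trees with few branches is as in Baumgartner [1]. We need two published results.

* **Baumgartner–Malitz–Reinhardt [2].** If a tree has no uncountable chain, then the forcing with finite partial maps from the tree to ω that are injective on chains is ccc. It adds a total map with the same property.
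* **Keisler [7].** The logic $L_{\omega_1\omega}(Q)$, where Q means "there are uncountably many", has a sound and complete proof system whose derivations are countable well-founded trees.

A refutation in Keisler's system remains a refutation in every forcing extension. Hence a sentence of the ground model which has a model in some forcing extension already has one in the ground model.

**Lemma 5.3.** Let N be nonstandard and covering. A set X ⊆ N is locally coded iff for every countable K ⊆ N there is e∈N with X∩K = R_e∩K.

*Proof.* Suppose X is locally coded. Choose b with K ⊆ {(b)ₙ : n∈ω}, and let d code {n∈ω : (b)ₙ∈X}. Fix a nonstandard c, and let e code

$$\{(b)_i: i<c,\ i\in d,\ \text{and }(b)_j\ne(b)_i\text{ for all }j<i\}.$$

Every member of K first occurs in b at a standard index. Hence X∩K = R_e∩K.

Conversely, given b, choose e for K = {(b)ₙ : n∈ω}. Then {n∈ω : (b)ₙ∈X} = {n∈ω : N ⊨ (b)ₙ∈e}, which is in SSy(N). ∎

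Add to the language of U a binary relation ⊲, a binary function g and a ternary relation E. Write $N_a=\{x:x\lhd a\}$ and $E_{a,e}=\{x:E(a,e,x)\}$. Let Φ be an $L_{\omega_1\omega}(Q)$-sentence expressing the following.

1. The reduct to the language of U is a recursively saturated model of U.
2. The relation ⊲ is a strict linear order, the universe is uncountable, and each $N_a$ is countable.
3. For every a there is b such that $N_a\subseteq\{(b)_n:n\in\omega\}$.
4. Every value g(a,e) is a standard number.
5. Every $E_{a,e}$ is definable with parameters in the language of U.
6. If a⊲a′, g(a,e)=g(a′,e′) and $R_e\cap N_a=R_{e'}\cap N_a$, then $R_{e'}\cap N_{a'}=E_{a,e}\cap N_{a'}$.

Clause 2 uses Q. The other clauses need only countable conjunctions and disjunctions.

**Lemma 5.4.** Φ has a model.

*Proof.* It suffices to find a model in a forcing extension. First force ◇ and take N from Lemma 5.2. Interpret ⊲ as the ordinal order on its universe ω₁. Consider the tree

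$$\mathcal T=\{(a,R_e\cap N_a):a,e\in N\},$$

where (a,Y) ≤ (a′,Y′) iff a⊴a′ and $Y=Y'\cap N_a$.

By Lemma 5.3, its cofinal branches are exactly the sets $\{(a,X\cap N_a):a\in N\}$ with X locally coded. Locally coded sets are definable and include all singletons, so there are exactly ℵ₁ of them. Enumerate them without repetition as $X_\xi$, for ξ<ω₁, and let $B_\xi$ be the corresponding branches.

Two distinct cofinal branches have countable intersection. So we can choose

$$t_\xi\in B_\xi\setminus\bigcup_{\eta<\xi}B_\eta .$$

The tails $B^+_\xi=\{t\in B_\xi:t\ge t_\xi\}$ are then pairwise disjoint. Define $r(t)=t_\xi$ if $t\in B_\xi^+$, and r(t)=t if t lies in no tail. Always r(t)≤t.

The tree r[𝒯] has no uncountable chain. Such a chain would be cofinal in some $B_\xi$, whereas $r[\mathcal T]\cap B_\xi^+=\{t_\xi\}$. Pass to a ccc extension containing a map f : r[𝒯] → ω that is injective on chains.

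For a,e∈N, put $t=(a,R_e\cap N_a)$. Let g(a,e) be the standard number f(r(t)) of N. Let $E_{a,e}=X_\xi$ if $t\in B_\xi^+$, and $E_{a,e}=\varnothing$ if t lies in no tail. Since the ccc forcing preserves ω₁, clauses 1–5 hold.

The hypothesis of clause 6 says that the corresponding nodes satisfy t<t′ and f(r(t)) = f(r(t′)). Both r(t) and r(t′) are ≤t′, so they are comparable, and hence equal. Thus r(t′) ≤ t < t′. It follows that t′ lies in a tail $B_\xi^+$ with $t_\xi\le t$, and so t lies in the same tail. Therefore $E_{a,e}=X_\xi$ and $R_{e'}\cap N_{a'}=X_\xi\cap N_{a'}$, as required. ∎

*Proof of Theorem B.* Let N ⊨ Φ. By clause 2, N has cardinality ℵ₁ and every countable subset lies in some $N_a$. By clause 3, N is covering.

Let X ⊆ N be locally coded. By Lemma 5.3, for each a we may choose $e_a$ with $X\cap N_a=R_{e_a}\cap N_a$. By clause 4 there is an uncountable H ⊆ N on which $a\mapsto g(a,e_a)$ is constant.

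Fix a∈H. For every a′∈H with a⊲a′, clause 6 gives

$$X\cap N_{a'}=E_{a,e_a}\cap N_{a'}.$$

Since H is uncountable, these sets $N_{a'}$ exhaust N. So $X=E_{a,e_a}$, which is definable in the language of U by clause 5. The reduct of N to that language is the required model. ∎

## 6. Proofs of Theorems C and D

*Proof of Theorem C.* The implications 3⇒1⇒2 are immediate.

Suppose 3 fails. We claim that the theory

$$U'=U\cup\{\neg\exists z\,\theta(\delta(\cdot,z)):\delta(x,z)\text{ a formula of the language of }U\}$$

is consistent. Otherwise U proves $\bigvee_{i\le n}\exists z\,\theta(\delta_i(\cdot,z))$ for some δ₀,…,δₙ. The formula

$$\delta(x,z)=\bigvee_{i\le n}\bigl((z)_0=i\wedge\delta_i(x,(z)_1)\bigr)$$

would then witness 3.

Let N be the model of U′ given by Theorem B. Suppose that its arithmetical reduct expands to a model of θ by a set T. By Lemma 2.2, T is locally coded, a property that depends only on the arithmetical reduct. So T is definable in N with parameters, which can be coded by a single parameter. This contradicts N ⊨ U′. Hence 2 fails. ∎

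For Theorem D we use two further classical results.

* **Conservativity.** If B ⊇ IΣ₁ is an L-theory, then B together with the finitely many truth axioms of CT⁻ is conservative over B. This originates in [9] and was proved for general base theories by Enayat and Visser [5] and by Leigh [12]. See [4] for the formulation with closed terms and regularity.
* **Ryll-Nardzewski [16].** No consistent finite set of L-sentences proves all of PA.

*Proof of Theorem D.* Let Θ be a completion of PA.

*UTB versus CT⁻.* Apply Theorem C with U = Θ+UTB and with θ the conjunction of the truth axioms of CT⁻. It suffices to refute condition 3.

A proof of ∃z θ(δ(·,z)) from U uses only finitely many Tarski biconditionals. In any M ⊨ Θ, these are satisfied by an arithmetically definable partial truth predicate. Being definable, this predicate also satisfies full induction. So M has a set T that satisfies CT⁻ and is L-definable from a parameter a.

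Choose a standard L-formula ψ(x,y) such that, for every code u of a formula in the variables x,y,

$$M\models\psi(u,a)\iff u(u,a)\notin T.$$

For u = ⌜ψ⌝, the Tarski biconditional for ψ gives u(u,a)∈T iff M ⊨ ψ(u,a). This is a contradiction. Hence Θ has a model of cardinality ℵ₁ in Exp(UTB) ∖ Exp(CT⁻).

*CT⁻ versus PT⁻+INT.* Apply Theorem C with U = Θ+CT⁻ and with θ the conjunction of INT and the truth axioms of CT⁻.

Suppose condition 3 holds. Then there is a finite B ⊆ Θ which implies IΣ₁ and which, together with the truth axioms of CT⁻, proves ∃z θ(δ(·,z)).

Over IΣ₁, a predicate satisfying θ satisfies the uniform Tarski biconditional for each standard L-formula. By INT, it therefore yields the induction axiom for each such formula, with parameters substituted as numerals. So B together with the truth axioms of CT⁻ proves PA. By conservativity B ⊢ PA, contradicting Ryll-Nardzewski's theorem.

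Hence Θ has a model of cardinality ℵ₁ in Exp(CT⁻) ∖ Exp(CT⁻+INT). By Theorem A, Exp(CT⁻+INT) = Exp(PT⁻+INT). ∎
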